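\documentclass[11pt]{report}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\sm}{\setminus}

\title{Homotopy Types and Homology Representations\\ for Hypersimplices and Other Orbit Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every connected $S_n$-invariant subcomplex of a hypersimplex is homotopy equivalent to a wedge of spheres. The spheres and the characters of the homology groups can be read off from the corners of a Young diagram, and there is an acyclic matching that realizes all the Betti numbers. Harper obtained such a description under the hypothesis that the reduced homology lies in one degree. Our method applies to the convex hull of any orbit of a finite reflection group. We show that a connected invariant subcomplex of such a polytope is a wedge of spheres if and only if an associated real moment-angle complex is one. We then classify the orbit polytopes for which this always happens; they include the polytope of every fundamental weight.
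\end{abstract}

\chapter{Introduction}

Harper \cite[\S3.3, \S4.3]{Harper} classified the $S_n$-invariant subcomplexes of a hypersimplex whose reduced homology lies in one degree. He showed that the connected ones are wedges of spheres and computed their characters. This followed Green's study of one family of subcomplexes of the half cube \cite{Green09,Green10}; see also \cite{GH,Harper2}. We remove the hypothesis on the homology in Theorems \ref{thm:hyper} and \ref{thm:match}. For an arbitrary orbit polytope, Theorem \ref{thm:transfer} gives a criterion for an invariant subcomplex to be a wedge of spheres, and Theorem \ref{thm:class} determines exactly which polytopes behave like the hypersimplex. This chapter collects the notation and the known results that we use.

\section{Coxeter Groups}

Let $(W,S)$ be a finite Coxeter system with length function $\ell$ and identity $e$. It acts by reflections on a Euclidean space with simple roots $\alpha_s$, $s\in S$. We identify $S$ with the nodes of the Coxeter graph. By the classification of finite Coxeter groups, each component of this graph is a tree with at most three leaves.

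\begin{defn}
The \textbf{descent set} of $w\in W$ is $D(w)=\{s\in S \mid \ell(ws)<\ell(w)\}$. The \textbf{weak order} $\le$ is generated by the relations $ws<w$ for $s\in D(w)$. A total order $\prec$ on $W$ is \textbf{admissible} if it extends the weak order.
\end{defn}

\begin{lem}\label{lem:cox}
Let $w\in W$ and $I,J\subseteq S$.
\begin{enumerate}
\item[\rm(i)] If $J\cap D(w)=\emptyset$, then $w\le u$ for all $u\in wW_J$.
\item[\rm(ii)] If $J\subseteq D(w)$, then $u\le w$ for all $u\in wW_J$.
\item[\rm(iii)] The longest element $w_J$ of $W_J$ has descent set $J$, and $W_I\cap W_J=W_{I\cap J}$.
\item[\rm(iv)] We have $s\in D(w)$ if and only if $w\alpha_s$ is a negative root.
\end{enumerate}
\end{lem}
\begin{proof}
See \cite[Chapter 1]{Humphreys} and \cite[Chapters 2--4]{BB}.
\end{proof}

\begin{defn}
For $T\subseteq S$, Solomon's \textbf{descent character} \cite{Solomon} is
\[
\rho_T=\sum_{J\subseteq T}(-1)^{|T\sm J|}\ \mathrm{id}\uparrow_{W_{S\sm J}}^{W}.
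\]
\end{defn}

This is the character of a representation of dimension $|\{w\mid D(w)=T\}|$. When $W=S_n$ and $s_i=(i,i+1)$, the multiplicity of the irreducible character $\chi^\lambda$ in $\rho_T$ is the number of standard tableaux of shape $\lambda$ with descent set $T$ \cite[\S4]{Stanley}. Here $s_i$ is a descent of a tableau if $i+1$ lies in a lower row than $i$.

\section{Orbit Polytopes}

Fix a vector $v$ that is dominant, meaning that $(v,\alpha_s)\ge0$ for all $s$. Let $\delta=\{s\in S\mid sv\ne v\}$, so that the stabilizer of $v$ is $W_{S\sm\delta}$.

\begin{defn}
The \textbf{orbit polytope} $P$ is the convex hull of $Wv$. For $J\subseteq S$, let $F_J$ be the convex hull of $W_Jv$, and let $J^\circ$ be the union of the components of $J$ that meet $\delta$. We call $J$ \textbf{$\delta$-connected} if $J=J^\circ$, and write $\Lambda$ for the family of such sets.
\end{defn}

We have $F_J=F_{J^\circ}$, because $W_J=W_{J^\circ}\times W_{J\sm J^\circ}$ and the second factor fixes $v$. In particular, replacing $S$ by $S^\circ$ does not change $P$, so we assume that $S\in\Lambda$.

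\begin{thm}\label{thm:faces}
For $T\in\Lambda$, the set $F_T$ is a face of $P$ of dimension $|T|$. Each nonempty face of $P$ is $W$-conjugate to $F_T$ for exactly one $T\in\Lambda$.
\end{thm}
\begin{proof}
See \cite[Theorem 3.1]{Casselman}, where the result is attributed to Satake and Borel--Tits.
\end{proof}

A simplicial complex $K$ on $S$ will mean a nonempty family of subsets of $S$ closed under taking subsets; it need not contain every singleton. We write $K_T=\{J\in K\mid J\subseteq T\}$. Subcomplexes of $P$ are always nonempty.

\begin{lem}\label{lem:K}
For a $W$-invariant subcomplex $X$ of $P$, let $K(X)=\{J\subseteq S\mid F_J\subseteq X\}$.
\begin{enumerate}
\item[\rm(i)] The map $X\mapsto K(X)$ is a bijection onto the set of simplicial complexes on $S$ whose minimal nonfaces are $\delta$-connected. These are the complexes $K$ such that $J\in K\Leftrightarrow J^\circ\in K$.
\item[\rm(ii)] Let $S'$ be the vertex set of $K(X)$. The components of $X$ are the translates of $X\cap F_{S'}$, and $X$ is connected if and only if $S'=S$.
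\end{enumerate}
\end{lem}
\begin{proof}
The two conditions in (i) agree because $J^\circ$ is the largest $\delta$-connected subset of $J$. The complex $K(X)$ satisfies them, and it determines $X$ by Theorem \ref{thm:faces}. Given such a $K$, let $X$ be the union of the faces $wF_J$ with $J\in K$. If $T\in\Lambda$ and $F_T\subseteq X$, then $F_T$ is a face of one of these $wF_J$. Theorem \ref{thm:faces}, applied to $W_J$ and then to $W$, gives $T\subseteq J$. Hence $K(X)=K$.

For (ii), note that $W_{S'}$ contains the stabilizer of $v$. The faces $wF_{S'}$ belonging to different cosets $wW_{S'}$ therefore have no common vertex and are disjoint. Every face of $X$ lies in one of them, and $X$ contains all of their edges.
\end{proof}

\begin{eg}\label{eg:hyper}
The \textbf{hypersimplex} $J(n,k)$, $1\le k\le n-1$, is the orbit polytope of $v=(1^k,0^{n-k})$ under $S_n$. Here $\delta=\{s_k\}$, and the nonempty members of $\Lambda$ are the intervals
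\[
T(a,b)=\{s_{b+1},\ldots,s_{n-a-1}\},\qquad 0\le a\le n-k-1,\quad 0\le b\le k-1.
\]
We call such a pair $(a,b)$ a \textbf{label}. The faces with label $(a,b)$ are obtained by setting $a$ coordinates equal to $0$ and $b$ coordinates equal to $1$. As in \cite{Harper}, we record a face as a sequence of $0$'s, $1$'s and $*$'s, with a $*$ in each nonconstant coordinate.
\end{eg}

\section{Co-H-spaces and Localization}

We write $\Sigma$ for the unreduced suspension, with $\Sigma\emptyset=\Sph^0$. A space will be called a wedge of spheres if it is homotopy equivalent to one, and a point counts as the empty wedge.

\begin{defn}
A connected CW complex $C$ is a \textbf{co-H-space} if there is a based map $C\to C\vee C$ whose two projections are homotopic to the identity.
\end{defn}

A wedge of connected suspensions is a co-H-space. Cup products of positive-degree classes vanish in a co-H-space. By iterating the map $C\to C\vee C$, we can add finitely many maps from a co-H-space $C$ to connected complexes $Q_i$. The result is a map $C\to\bigvee Q_i$ whose projections are homotopic to the given maps.

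\begin{thm}\label{thm:tools}
\
\begin{enumerate}
\item[\rm(i)] For every prime $p$, a free group is residually a finite $p$-group.
\item[\rm(ii)] A homomorphism of free groups that is an isomorphism on abelianizations is an isomorphism modulo each term of the lower central series.
\item[\rm(iii)] Let $L$ be a connected finite complex and $B$ a simply connected finite complex. A map $L\to B$ is null-homotopic if its composite with the localization $B\to B_{(p)}$ is null-homotopic for every prime $p$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[\S6.1]{Robinson} for (i). Part (ii) is a case of Stallings' theorem \cite{Stallings}, and (iii) is a case of the Hasse principle \cite[Chapter II, \S5]{HMR}.
\end{proof}

\section{The Basic Construction}

Let $K$ be a simplicial complex on $S$, and define
\[
Y=\{y\in[0,1]^S\mid \{s\mid y_s>0\}\in K\}.
\]
For $y\in Y$ let $J(y)=\{s\mid y_s=1\}$, and for $T\subseteq S$ let $Y^T=\{y\in Y\mid J(y)\cap T\neq\emptyset\}$. The space $Y$ is a cone, and so is contractible. Shrinking the coordinates outside $T$ to zero and then projecting radially shows that $Y^T\simeq|K_T|$.

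\begin{defn}
The \textbf{basic construction} \cite[Chapter 5]{DavisBook} is the space $U(W,K)=(W\times Y)/{\sim}$, where $(w,y)\sim(w',y)$ whenever $wW_{J(y)}=w'W_{J(y)}$. We write $[w,y]$ for its points and $wY$ for the image of $\{w\}\times Y$.
\end{defn}

\begin{eg}\label{eg:RK}
The group $(\Z/2)^S$ is a Coxeter group with generating set $S$. The substitution $x_s=\pm(1-y_s)$ identifies $U((\Z/2)^S,K)$ with the \textbf{real moment-angle complex}
\[
R_K=\{x\in[-1,1]^S\mid \{s\mid -1<x_s<1\}\in K\}.
\]
\end{eg}

\begin{thm}\label{thm:Davis}
There is an isomorphism $H_i(U(W,K))\cong\bigoplus_{w\in W}H_i(Y,Y^{D(w)})$. Moreover, $H_i(U(W,K))$ has a filtration by $\Z W$-submodules whose associated graded module is $\bigoplus_{T\subseteq S}H_i(Y,Y^T)\otimes M_T$. Here $M_T$ is a $\Z W$-lattice with character $\rho_T$, and $W$ acts trivially on the first factor.
\end{thm}
\begin{proof}
The first statement is due to Davis \cite{Davis87}. The second is \cite[Theorem 4.5]{DDJO}; the modules there are those of \cite{Solomon}.
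\end{proof}

\chapter{A Wedge Decomposition for Invariant Subcomplexes}

In Section \ref{s:model} we replace an invariant subcomplex $X$ by the space $U(W,K(X))$, and in Section \ref{s:filt} we build this space one copy of $Y$ at a time. Our aim is Theorem \ref{thm:transfer}, which shows that whether the space splits as a wedge does not depend on the group $W$. These spaces need not be simply connected, and Section \ref{s:detect} deals with that difficulty.

\section{Construction of a Model}\label{s:model}

The cosets $wW_J$, ordered by inclusion, form the face poset of the $W$-permutohedron, which is the orbit polytope with $\delta=S$. Subcomplexes of permutohedra have been used as models for complements of subspace arrangements; see \cite{SW,PT}. They serve equally well for our complexes.

\begin{lem}\label{lem:lower}
Let $A\subseteq W$ be a nonempty lower set in the weak order. The cosets $wW_J$ contained in $A$ form a contractible subcomplex of the permutohedron.
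\end{lem}
\begin{proof}
We use induction on $|A|$, the case $A=\{e\}$ being clear. Let $w\ne e$ be an element of $A$ of greatest length. By Lemma \ref{lem:cox}(ii), the cosets in $A$ that contain $w$ are exactly the $wW_J$ with $J\subseteq D(w)$. Fix $s\in D(w)$. The pairs $(wW_J,wW_{J\cup\{s\}})$ with $J\subseteq D(w)\sm\{s\}$ can be removed by elementary collapses, in order of decreasing $|J|$. What remains is the subcomplex belonging to $A\sm\{w\}$.
\end{proof}

\begin{lem}\label{lem:model}
If $X$ is an invariant subcomplex of $P$ and $K=K(X)$, then there is a $W$-equivariant map $U(W,K)\to X$ that is a homotopy equivalence.
\end{lem}
\begin{proof}
Sending each $J\in K$ to its indicator vector identifies $Y$ with the order complex of the poset $K$, including $\emptyset$. An interior point $y$ of the simplex $J_0\subset\cdots\subset J_m$ has $J(y)=J_0$. It follows that $U(W,K)$ is the order complex of the poset of cosets $wW_J$ with $J\in K$.

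The rule $wW_J\mapsto wF_J$ is an equivariant order-preserving map to the poset of nonempty faces of $X$. By Quillen's fiber theorem \cite[Theorem 10.5]{Bjorner}, it suffices to show that the cosets sent into a given face $F$ of $X$ form a contractible poset. The inclusion $wF_J\subseteq F$ forces $J\in K$, so this poset consists of all the cosets contained in $A=\{w\mid wv\in F\}$.

After moving $F$ by an element of $W$, we may assume that $F$ is the face on which $(\lambda,\cdot)$ is largest, for some dominant $\lambda$. Let $s\in D(w)$ and write $sv=v-c\alpha_s$ with $c\ge0$. Lemma \ref{lem:cox}(iv) gives
\[
(\lambda,wsv)=(\lambda,wv)-c(\lambda,w\alpha_s)\ge(\lambda,wv).
\]
Thus $A$ is a lower set, and Lemma \ref{lem:lower} applies.
\end{proof}

\section{Properties of the Model}\label{s:filt}

For the rest of this chapter, $K$ is any simplicial complex containing every singleton of $S$, and $U=U(W,K)$. Given an admissible order, let $U_{\prec w}$ be the union of the $uY$ with $u\prec w$, and let $U_{\preceq w}=U_{\prec w}\cup wY$. This is the filtration behind Davis's theorem.

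\begin{defn}
For $w\neq e$, let $Q_w=Y/Y^{D(w)}$, with base point $*$. Define $q_w:U\to Q_w$ by
\[
q_w[u,y]=\begin{cases} y&\text{if }u\in wW_{S\sm D(w)},\\ *&\text{otherwise.}\end{cases}
\]
Define $\phi_w:Y^{D(w)}\to U$ by $\phi_w(y)=[w,y]$.
\end{defn}

The map $q_w$ is well defined, since $y\notin Y^{D(w)}$ implies $J(y)\subseteq S\sm D(w)$. As $Y$ is contractible, we have $Q_w\simeq\Sigma|K_{D(w)}|$.

\begin{lem}\label{lem:filt}
Fix an admissible order and let $w\ne e$.
\begin{enumerate}
\item[\rm(i)] The map $\phi_w$ takes values in $U_{\prec w}$, and $U_{\preceq w}$ is obtained from $U_{\prec w}$ by attaching $Y$ along $\phi_w$.
\item[\rm(ii)] The maps $q_u$ induce an isomorphism $\wH_*(U_{\prec w})\to\bigoplus_{e\ne u\prec w}\wH_*(Q_u)$.
\end{enumerate}
\end{lem}
\begin{proof}
The point $[w,y]$ lies in $U_{\prec w}$ if and only if $wW_{J(y)}$ contains an element preceding $w$. By Lemma \ref{lem:cox}(i), this happens if and only if $J(y)$ meets $D(w)$. This proves (i).

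The same lemma shows that $q_w$ is constant on $U_{\prec w}$, so it identifies $U_{\preceq w}/U_{\prec w}$ with $Q_w$. We prove (ii) by induction along the order, starting from the contractible space $eY$. The isomorphism for $U_{\prec w}$ factors through $\wH_*(U_{\preceq w})$, because the $q_u$ are defined on all of $U$. The long exact sequence of the pair therefore breaks into short exact sequences
\[
0\to\wH_i(U_{\prec w})\to\wH_i(U_{\preceq w})\xrightarrow{\,q_w\,}\wH_i(Q_w)\to0,
\]
which are split by the maps $q_u$ with $u\prec w$. This gives the assertion for $U_{\preceq w}$.
\end{proof}

From now on $\phi_w$ is regarded as a map into $U_{\prec w}$. If it is null-homotopic, then $U_{\preceq w}\simeq U_{\prec w}\vee Q_w$.

\section{Detecting Null-homotopic Maps}\label{s:detect}

\begin{defn}
A space is \textbf{separated} if it is homotopy equivalent to $\Gamma\vee B$, where $\Gamma$ is a finite wedge of circles and $B$ is a simply connected finite complex.
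\end{defn}

If a nonempty finite complex $L$ has components $L_1,\dots,L_m$, then $\Sigma L$ is homotopy equivalent to the wedge of the $\Sigma L_i$ with $m-1$ circles. Hence any wedge of the spaces $Q_w$ is separated.

A homology isomorphism between separated spaces need not be a homotopy equivalence. For example, consider the self-map of $\Sph^1\vee\Sph^2$ that fixes $\Sph^1$ and multiplies $\pi_2=\Z[t,t^{-1}]$ by $2t-1$. The following weaker property is all that we need.

\begin{lem}\label{lem:detect}
Let $f:C\to C'$ be a map of separated CW complexes that induces an isomorphism on integral homology. Let $L$ be a finite complex and $\phi:L\to C$ a map. If $f\phi$ is null-homotopic, then so is $\phi$.
\end{lem}
\begin{proof}
Since $C$ is connected, we may treat the components of $L$ separately, so let $L$ be connected. We may take $C=\Gamma\vee B$ and $C'=\Gamma'\vee B'$. After a homotopy, $f$ is based and $f(\Gamma)\subseteq\Gamma'$. Let $\pi$ and $\pi'$ be the free groups $\pi_1(C)$ and $\pi_1(C')$.

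Finite $p$-groups are nilpotent. So by Theorem \ref{thm:tools}(ii), every homomorphism from $\pi$ to a finite $p$-group factors through $f_*:\pi\to\pi'$. Theorem \ref{thm:tools}(i) now shows that $f_*$ is injective. Therefore $\phi$ is trivial on fundamental groups and lifts to the universal cover of $C$. That cover is a tree with a copy of $B$ at each vertex, and collapsing the tree is a homotopy equivalence onto $\bigvee_\pi B$. By compactness, the lift gives a map
\[
\theta:L\to\textstyle\bigvee_{\Xi}B
\]
for some finite subset $\Xi\subseteq\pi$. It suffices to prove that $\theta$ is null-homotopic.

Fix a prime $p$. Choose a surjection from $\pi$ onto a finite $p$-group $G$ that is injective on $\Xi$, and factor it through $\pi'$. Let $C_G$ and $C'_G$ be the corresponding covers, and let $f_G:C_G\to C'_G$ be the lift of $f$. The powers of the augmentation ideal give a finite filtration of $\mathbb{F}_p[G]$ whose quotients are trivial modules. By the five lemma, $f$ induces an isomorphism on homology with local coefficients $\mathbb{F}_p[G]$. In other words, $f_G$ is an isomorphism on mod $p$ homology.

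The space $C_G$ is a finite graph with a copy of $B$ at each vertex. Collapsing the graph does not change the homology in degrees at least $2$, and the same holds for $C'_G$. Hence $f_G$ induces a mod $p$ homology isomorphism
\[
\bar f:\textstyle\bigvee_GB\to\bigvee_GB'.
\]
These complexes are finite and simply connected, so $\bar f$ becomes a homotopy equivalence after localization at $p$.

By the choice of $G$, the covering projection identifies $\bigvee_\Xi B$ with a subwedge of $\bigvee_GB$, which is a retract. The composite $\bar f\theta$ is null-homotopic, since it factors through a lift of $f\phi$ to $C'_G$. It follows that $\theta$ becomes null-homotopic in $(\bigvee_GB)_{(p)}$, and hence in $(\bigvee_\Xi B)_{(p)}$. Neither $\theta$ nor $\Xi$ depends on $p$, so Theorem \ref{thm:tools}(iii) finishes the proof.
\end{proof}

\section{Proof that the Decomposition is Independent of the Group}

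For $J\subseteq S$, let $g_J\in(\Z/2)^S$ be the product of the generators in $J$.

\begin{defn}
For $\emptyset\ne T\subseteq S$, let $R_{<T}=\bigcup_{J\subsetneq T}g_JY\subseteq R_K$, and define $\psi_T:Y^T\to R_{<T}$ by $\psi_T(y)=[g_T,y]$. We say that $K$ is \textbf{split} if every $\psi_T$ is null-homotopic. A \textbf{collecting map} for $U$ is a map $U\to\bigvee_{w\ne e}Q_w$ whose projection to each $Q_w$ is homotopic to $q_w$.
\end{defn}

Being split is a restatement of Iriye and Kishimoto's condition that the fat wedge filtration of $R_K$ be trivial \cite{IK}. The idea of adding collapse maps by means of a co-H-structure is also theirs; they use it for simply connected polyhedral products, where Whitehead's theorem is available.

\begin{lem}\label{lem:one}
If $U$ has a collecting map, then $\phi_w$ is null-homotopic for every admissible order and every $w\neq e$, and $U\simeq\bigvee_{w\ne e}Q_w$.
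\end{lem}
\begin{proof}
Fix an admissible order, and assume by induction that $\phi_u$ is null-homotopic for all $e\ne u\prec w$. Then $U_{\prec w}$ is homotopy equivalent to $Q=\bigvee_{e\ne u\prec w}Q_u$, so it is separated. Let $f:U\to Q$ be the collecting map followed by the projection. By Lemma \ref{lem:filt}(ii), the restriction of $f$ to $U_{\prec w}$ is a homology isomorphism. The map $f\phi_w$ extends over the contractible space $Y$, so it is null-homotopic. By Lemma \ref{lem:detect}, so is $\phi_w$.
\end{proof}

The next proof uses maps from $U$ to $R_K$. A map from subcomplexes of the type $A$ permutohedron to real moment-angle complexes is used in \cite{PT} to compare diagonal approximations.

\begin{lem}\label{lem:two}
If $\phi_w$ is null-homotopic for every admissible order and every $w\neq e$, then $K$ is split.
\end{lem}
\begin{proof}
Fix $T\ne\emptyset$. List the elements of $W_T$ by increasing length, followed by the other elements of $W$ by increasing length. This order is admissible. For $w=w_T$ we have $D(w)=T$, and the elements preceding $w$ are those of $W_T\sm\{w\}$.

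For $u\in W$ let $\epsilon(u)=\{t\in T\mid u\in wW_{S\sm\{t\}}\}$. If $uW_J=u'W_J$, then $\epsilon(u)$ and $\epsilon(u')$ agree outside $J$. Therefore $[u,y]\mapsto[g_{\epsilon(u)},y]$ is a well-defined map $h:U\to R_K$. By Lemma \ref{lem:cox}(iii), we have $\epsilon(u)=T$ if and only if $u\in wW_{S\sm T}$, and the only such $u$ in $W_T$ is $w$. Thus $h(U_{\prec w})\subseteq R_{<T}$, and $\psi_T=h\phi_w$ is null-homotopic.
\end{proof}

\begin{lem}\label{lem:three}
If $K$ is split, then $U$ has a collecting map.
\end{lem}
\begin{proof}
We will factor all the maps $q_w$ through a single co-H-space. Let $\mathcal{A}=\prod_{s\in S}W/W_{S\sm\{s\}}$, and let
\[
Z=(\mathcal{A}\times Y)/{\sim},\qquad\text{where }(a,y)\sim(a',y)\text{ if }a_s=a'_s\text{ for all }s\notin J(y).
\]
This is a polyhedral product of cones on finite sets in the sense of \cite{BBCG}. That it is a co-H-space is a case of \cite[Theorem 1.2]{IK}; we include the short argument.

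Let the support of $a\in\mathcal A$ be the set of $s$ for which $a_s$ is not the trivial coset, and list $\mathcal{A}$ by increasing size of support. Suppose that $a$ has support $T\neq\emptyset$. If $J(y)$ meets $T$, then $(a,y)$ is equivalent to a pair with smaller support. Otherwise every other pair equivalent to $(a,y)$ has larger support. So the copy $aY$ is attached to the earlier copies along $Y^T$. For $J\subseteq T$, let $a^J$ agree with $a$ on $J$ and be trivial elsewhere. The rule $[g_J,y]\mapsto[a^J,y]$ maps $R_{<T}$ into the union of the earlier copies, and its composite with $\psi_T$ is the attaching map of $aY$. All the attaching maps are therefore null-homotopic. Thus $Z$ is homotopy equivalent to a wedge of spaces $Y/Y^T\simeq\Sigma|K_T|$, and is a co-H-space.

Define $\iota:U\to Z$ by $\iota[u,y]=[(uW_{S\sm\{s\}})_{s\in S},y]$. For $w\ne e$, define $\bar q_w:Z\to Q_w$ by
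\[
\bar q_w[a,y]=\begin{cases}y&\text{if }a_t=wW_{S\sm\{t\}}\text{ for all }t\in D(w),\\ *&\text{otherwise.}\end{cases}
\]
Both maps respect the equivalence relations, and $\bar q_w\iota=q_w$ by Lemma \ref{lem:cox}(iii). Adding the maps $\bar q_w$ and composing with $\iota$ gives a collecting map.
\end{proof}

\begin{thm}\label{thm:transfer}
Let $X$ be a connected $W$-invariant subcomplex of an orbit polytope, and let $K=K(X)$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $X$ is a co-H-space;
\item[\rm(ii)] $X\simeq\bigvee_{w\ne e}\Sigma|K_{D(w)}|$;
\item[\rm(iii)] $K$ is split;
\item[\rm(iv)] $R_K$ is a co-H-space.
\end{enumerate}
Furthermore, $X$ is a wedge of spheres if and only if $R_K$ is a wedge of spheres.
\end{thm}
\begin{proof}
By Lemmas \ref{lem:K}(ii) and \ref{lem:model}, the complex $K$ contains every singleton and $X\simeq U$. If (i) holds, then adding the $q_w$ gives a collecting map, so (iii) follows from Lemmas \ref{lem:one} and \ref{lem:two}. Lemmas \ref{lem:three} and \ref{lem:one} show that (iii) implies (ii), and (ii) clearly implies (i).

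This argument applies to $U(W,K)$ for every finite Coxeter group $W$ generated by $S$, while (iii) does not mention $W$. Taking $W=(\Z/2)^S$ shows that (iii) is equivalent to (iv).

For the last assertion it is likewise enough to prove the following: $U$ is a wedge of spheres if and only if $K$ is split and $\Sigma|K_T|$ is a wedge of spheres for each $T\neq\emptyset$. One direction follows from (ii). Conversely, if $U$ is a wedge of spheres, then (i)--(iii) hold. Since $T=D(w_T)$, the space $\Sigma|K_T|\simeq\Gamma\vee B$ is a homotopy retract of $U$, and so is its simply connected part $B$. Hence the homology of $B$ is free and its Hurewicz maps are onto. Choosing maps from spheres that represent a basis of $\wH_*(B)$, we see from Whitehead's theorem that $B$ is a wedge of spheres.
\end{proof}

\chapter{Polytopes whose Invariant Subcomplexes are Wedges of Spheres}

We now decide for which orbit polytopes every connected invariant subcomplex is a wedge of spheres. Theorem \ref{thm:class} shows that the answer depends only on the sets in $\Lambda$ that index the two-dimensional faces. Section \ref{s:full} identifies the summands in Theorem \ref{thm:transfer}(ii), and Section \ref{s:class} contains the classification.

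\section{Full Subcomplexes}\label{s:full}

\begin{defn}
Let $K=K(X)$ and $\emptyset\neq T\in\Lambda$. A node $t\in T$ is an \textbf{end} of $T$ if $T\sm\{t\}\in\Lambda$. Write $E=E(T)$ for the set of ends, and let
\[
L_T=\{J\subseteq E\mid (T\sm E)\cup J\in K\}.
\]
We call $L_T$ \textbf{void} if it has no members, that is, if $T\sm E\notin K$.
\end{defn}

\begin{lem}\label{lem:ends}
Let $K=K(X)$ and $\emptyset\ne T\subseteq S$. If $T\notin\Lambda$, or if $T\in\Lambda$ and $L_T$ is void, then $|K_T|$ is contractible. In the remaining case, $|K_T|\simeq\Sigma^{|T\sm E|}|L_T|$.
\end{lem}
\begin{proof}
Suppose that $I\subseteq S$ and $x\in I\sm I^\circ$. For $J\subseteq I$ we have $(J\cup\{x\})^\circ=J^\circ$, so $K_I$ is a cone with apex $x$ by Lemma \ref{lem:K}(i). This deals with $T\notin\Lambda$.

Now let $T\in\Lambda$ and $t\in T\sm E$, and put $I=T\sm\{t\}$. Choose $t'\in I\sm I^\circ$ at the greatest possible distance from $\delta\cap T$ in the graph $T$. We claim that $t'$ is an end of $T$. The nodes of $I^\circ$ are joined to $\delta$ inside $I^\circ$, which does not contain $t'$. Every path in $T$ from $\delta$ to $t'$ passes through $t$, so $t$ is closer to $\delta$ than $t'$ is. Thus no node of $T\sm I^\circ$ is farther from $\delta$ than $t'$, and a shortest path from $\delta$ to any of them other than $t'$ avoids $t'$. This proves the claim. By the first paragraph, $K_{T\sm\{t\}}$ is a cone with apex $t'\in E$.

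Write $T\sm E=\{t_1,\dots,t_m\}$ and let $K^i$ be the link of $\{t_1,\ldots,t_i\}$ in $K_T$, possibly void. Then $K^0=K_T$ and $K^m=L_T$. If $K^{i-1}$ is not void, then deleting $t_i$ from it leaves a cone with apex $t_i'$, and the link of $t_i$ in it is $K^i$. Hence $|K^{i-1}|$ is contractible if $K^i$ is void, and $|K^{i-1}|\simeq\Sigma|K^i|$ otherwise. The lemma follows.
\end{proof}

\section{Classification of Polytopes}\label{s:class}

\begin{lem}\label{lem:list}
The two-element members of $\Lambda$ intersect pairwise if and only if one of the following holds:
\begin{enumerate}
\item[\rm(a)] $|\delta|\le1$;
\item[\rm(b)] $\delta=\{s,t\}$, and $t$ has no neighbor outside $\delta$;
\item[\rm(c)] $\delta=\{s,t\}$, and $s$ and $t$ are leaves of the Coxeter graph with the same neighbor $u$;
\item[\rm(d)] $\delta=S$ and $|S|=3$.
\end{enumerate}
In each of these cases, every $T\in\Lambda$ has at most four ends.
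\end{lem}
\begin{proof}
The two-element members of $\Lambda$ are the pairs inside $\delta$ and the edges joining $\delta$ to $S\sm\delta$. They intersect pairwise in cases (a)--(d). Conversely, suppose that they intersect pairwise. Then $|\delta|\le3$. If $|\delta|=3$, no edge leaves $\delta$, and (d) holds because $S\in\Lambda$. If $\delta=\{s,t\}$ and both nodes have neighbors outside $\delta$, then all such neighbors equal a single node $u$. The Coxeter graph has no triangles, so (c) holds. The remaining possibilities are (a) and (b).

In case (a), a nonempty $T\in\Lambda$ is a tree containing $\delta$. If $|T|>1$ its ends are leaves, so there are at most three. In case (b), the set $T\sm\{t\}$ is $\{s\}$-connected for every $T\in\Lambda$. Each end of $T$ other than $t$ is therefore an end of $T\sm\{t\}$ in the sense of case (a), and $T$ has at most four ends. In case (c), the Coxeter graph is a tree with at most three leaves, so $S\sm\delta$ is a path starting at $u$. The set $T\sm\delta$ is an initial segment of this path, and only its last node can be an end. So $T$ has at most three ends. Case (d) is clear.
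\end{proof}

For $|N|=1$, the next lemma is contained in \cite[\S3]{IK}.

\begin{lem}\label{lem:coH}
Let $K$ contain every singleton of $S$. Suppose that $N\subseteq S$ contains no edge of $K$ and that $S\sm N\in K$. Then $R_K$ is a co-H-space.
\end{lem}
\begin{proof}
Projecting to the coordinates in $N$ maps $R_K$ onto the $1$-skeleton $\Gamma$ of $[-1,1]^N$. The preimage of each vertex is the whole cube $[-1,1]^{S\sm N}$. The preimage of each open edge is the product of that edge with a nonempty subcomplex of this cube. Collapsing each of the disjoint cubes to a point does not change the homotopy type. The result is $\Gamma$ with each edge replaced by a suspension. Choosing an arc between the cone points of each suspension, we can regard the suspensions as attached to $\Gamma$ along these arcs. The attaching maps are null-homotopic, so $R_K$ is homotopy equivalent to a wedge of $\Gamma$ with suspensions.
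\end{proof}

\begin{thm}\label{thm:class}
The following are equivalent for an orbit polytope $P$:
\begin{enumerate}
\item[\rm(i)] every component of every $W$-invariant subcomplex of $P$ is a wedge of spheres;
\item[\rm(ii)] every connected $W$-invariant subcomplex of $P$ is a co-H-space;
\item[\rm(iii)] no two $\delta$-connected sets of size two are disjoint;
\item[\rm(iv)] one of the conditions {\rm(a)--(d)} of Lemma \ref{lem:list} holds.
\end{enumerate}
When they hold, each connected invariant subcomplex $X$ is homotopy equivalent to $\bigvee_{w\ne e}\Sigma|K(X)_{D(w)}|$.
\end{thm}
\begin{proof}
Clearly (i) implies (ii), and (iii) is equivalent to (iv) by Lemma \ref{lem:list}.

Suppose that $T_1,T_2\in\Lambda$ are disjoint and of size two. By Lemma \ref{lem:K} there is a connected invariant subcomplex $X$ such that the minimal nonfaces of $K=K(X)$ are $T_1$ and $T_2$. Then $R_K$ is the product of $\Sph^1\times\Sph^1$ with a cube, which is not a co-H-space. By Theorem \ref{thm:transfer}, neither is $X$. So (ii) implies (iii).

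Now assume (iii). This condition passes to each face $F_{S'}$, regarded as an orbit polytope for $W_{(S')^\circ}$. By Lemma \ref{lem:K}(ii), it is therefore enough to consider a connected $X$. Let $K=K(X)$. We choose a set $N$ satisfying the hypotheses of Lemma \ref{lem:coH}.

If $\delta$ contains no edge of $K$, take $N=\delta$; this works because $(S\sm\delta)^\circ=\emptyset$. In particular this covers case (a). Otherwise $\delta$ contains an edge of $K$. In case (b), take $N=\{s\}$, so that $(S\sm N)^\circ=\{t\}\in K$. In case (c), take $N=\{u\}$, so that $(S\sm N)^\circ=\delta\in K$. In case (d), take $N$ to be the complement of an edge of $K$.

Thus $R_K$ is a co-H-space, and Theorem \ref{thm:transfer} gives the stated decomposition. By Lemmas \ref{lem:ends} and \ref{lem:list}, each summand is contractible or is an iterated suspension of a simplicial complex with at most four vertices. Such a complex is empty, is a $2$-sphere, or is homotopy equivalent to a graph. Its suspensions are wedges of spheres, which proves (i).
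\end{proof}

\begin{cor}\label{cor:fund}
If $v$ is a fundamental weight of a finite reflection group, then every invariant subcomplex of $P$ that contains an edge is a wedge of spheres. This applies to all hypersimplices, all half cubes, and the Gosset polytopes of types $E_6$, $E_7$ and $E_8$.
\end{cor}
\begin{proof}
Here $|\delta|=1$, so the edges form one orbit and case (a) applies.
\end{proof}

\begin{eg}
The slices of $[0,1]^5$ with coordinate sums $2$ and $3$ are hypersimplices. The slice with sum $5/2$ is the orbit polytope of $(1,1,\frac12,0,0)$, which has $\delta=\{s_2,s_3\}$. The sets $\{s_1,s_2\}$ and $\{s_3,s_4\}$ violate condition (iii). The subcomplex constructed in the proof has $30$ vertices, $60$ edges and $20$ hexagons, and is a closed orientable surface of genus $6$.
\end{eg}

\chapter{Homology Representations}

We first record what Theorem \ref{thm:Davis} says about an arbitrary orbit polytope. We then make the answer explicit for every invariant subcomplex of a hypersimplex.

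\section{Characters for an Arbitrary Orbit Polytope}

\begin{thm}\label{thm:char}
Let $X$ be an invariant subcomplex of an orbit polytope, and let $K=K(X)$. Then $\wH_d(X)\cong\bigoplus_{w\ne e}\wH_{d-1}(K_{D(w)})$, and the character of $W$ on $\wH_d(X;\mathbb{C})$ is
\[
\sum_{\emptyset\ne T\in\Lambda}\dim\wH_{d-1}(K_T;\mathbb{C})\,\rho_T.
\]
\end{thm}
\begin{proof}
We have $H_d(Y,Y^T)\cong\wH_{d-1}(K_T)$, and $T=\emptyset$ contributes only a trivial module in degree $0$. Now combine Theorem \ref{thm:Davis} with Lemmas \ref{lem:model} and \ref{lem:ends}.
\end{proof}

\begin{rem}
Every subset of $S$ is a descent set. So the reduced homology of $X$ over a field vanishes outside degree $d$ if and only if that of each $K_T$, $T\ne\emptyset$, vanishes outside degree $d-1$. By Hochster's formula \cite[Corollary 5.12]{MS}, this means that the Stanley--Reisner ideal of $K$ has a $(d+1)$-linear resolution over that field. When $\delta=S$ the complex $K$ is arbitrary, so subcomplexes of permutohedra of large rank can have any prescribed torsion.
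\end{rem}

\section{Betti Numbers and Characters for the Hypersimplex}

For the rest of the paper, $X$ is a connected proper $S_n$-invariant subcomplex of $J(n,k)$ and $K=K(X)$. This excludes only the vertex set and the whole polytope. Let $\Omega$ be the set of labels of the faces not in $X$. It is closed under decreasing either coordinate, so it is a Young diagram. It does not contain the label $(n-k-1,k-1)$ of the edges.

\begin{defn}
The \textbf{outer corners} of $X$ are the maximal elements $(a_1,b_1),\dots,(a_r,b_r)$ of $\Omega$, numbered so that $a_1<\dots<a_r$ and $b_1>\dots>b_r$. The \textbf{inner corners} are the labels $(a_i,b_{i+1})$ for $1\le i<r$. The \textbf{degree} of an outer corner $(a,b)$ is $n-a-b-2$, and the degree of an inner corner $(a,b)$ is $n-a-b-3$.
\end{defn}

Equivalently, $(a,b)$ is an inner corner when $(a+1,b)$ and $(a,b+1)$ lie in $\Omega$ but $(a+1,b+1)$ does not.

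\begin{lem}\label{lem:corner}
If $(a,b)$ is a corner of degree $d$, then $\Sigma|K_{T(a,b)}|\simeq\Sph^d$. For all other nonempty $T\subseteq S$, the space $|K_T|$ is contractible.
\end{lem}
\begin{proof}
If $T\in K$ then $K_T$ is a simplex, and Lemma \ref{lem:ends} covers $T\notin\Lambda$. So let $T=T(a,b)$ with $(a,b)\in\Omega$. Then $|T|=n-a-b-1\ge2$. The ends of $T$ are those of $s_{b+1}$ and $s_{n-a-1}$ that differ from $s_k$, and removing them gives $T(a,b+1)$ and $T(a+1,b)$ respectively. Since $T\notin K$, the complex $L_T$ is a proper subcomplex of a simplex with one or two vertices. It is void or a point, except in two cases.

In the first case, $L_T$ is the boundary of that simplex. This says that $(a,b)$ is an outer corner, and Lemma \ref{lem:ends} gives $\Sigma|K_T|\simeq\Sph^{|T|-1}$. In the second case, $T$ has two ends and $L_T=\{\emptyset\}$. This says that $(a,b)$ is an inner corner, and then $\Sigma|K_T|\simeq\Sph^{|T|-2}$.
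\end{proof}

\begin{lem}\label{lem:ribbon}
The character $\rho_{T(a,b)}$ and its dimension are
\[
\rho(a,b)=\sum_{c=0}^{\min(a,b)}\chi^{[a+b+1-c,\ c+1,\ 1^{n-a-b-2}]},
\qquad
\beta(a,b)=\sum_{c=0}^{a}\binom{n-1-c}{b}\binom{n-b-2-c}{a-c}.
\]
\end{lem}
\begin{proof}
In a standard tableau with descent set $T(a,b)$, the entries $1,\dots,b+1$ lie in the first row, and $b+2,\ldots,n-a$ continue down the first column. The last $a$ entries fill, from left to right, a horizontal strip that avoids the first column. Such a strip has $c$ boxes in the second row and $a-c$ in the first, where $0\le c\le\min(a,b)$. Each value of $c$ gives exactly one tableau.

The dimension counts the permutations with
\[
w(1)<\dots<w(b+1)>\dots>w(n-a)<\dots<w(n).
\]
If $w(b+1)=n-c$, then the $c$ largest values occupy the last $c$ positions, and $c\le a$. We choose the first $b$ values from the $n-1-c$ smaller ones. The least remaining value is $w(n-a)$. Finally, we choose which $a-c$ of the other $n-b-2-c$ values come after it.
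\end{proof}

The character $\rho(a,b)$ is the one called $f_4(a,b)$ in \cite[\S4.2]{Harper}.

\begin{thm}\label{thm:hyper}
Let $X$ be a connected proper $S_n$-invariant subcomplex of $J(n,k)$, with outer corners $(a_1,b_1),\ldots,(a_r,b_r)$.
\begin{enumerate}
\item[\rm(i)] There is a homotopy equivalence
\[
X\ \simeq\ \bigvee_{i=1}^{r}\ \bigvee_{\beta(a_i,b_i)}\Sph^{\,n-a_i-b_i-2}\ \ \vee\ \ \bigvee_{i=1}^{r-1}\ \bigvee_{\beta(a_i,b_{i+1})}\Sph^{\,n-a_i-b_{i+1}-3},
\]
where a subscript $\beta$ indicates a wedge of $\beta$ copies.
\item[\rm(ii)] For every $d$, the group $\wH_d(X)$ is free abelian. The character of $S_n$ on $\wH_d(X;\mathbb{C})$ is the sum of the $\rho(a,b)$ over all outer and inner corners $(a,b)$ of degree $d$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) follows from Theorem \ref{thm:class} and Lemmas \ref{lem:corner} and \ref{lem:ribbon}. Part (ii) follows from Theorem \ref{thm:char} and the same two lemmas.
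\end{proof}

\begin{eg}
All corners have the same degree if and only if $a_{i+1}=a_i+1$ and $b_{i+1}=b_i-1$ for each $i<r$. This recovers Harper's classification. His subcomplex $(10,7,4)$ of $J(18,8)$ has outer corners $(3,3),(4,2),(5,1),(6,0)$ and inner corners $(3,2),(4,1),(5,0)$, all of degree $10$. Its Betti number is
\[
236809+178465+72436+12376+60215+30380+6188=596869,
\]
in agreement with \cite[\S4.1]{Harper}.
\end{eg}

\begin{eg}
Let $X$ consist of the points of $J(6,3)$ that have both a coordinate equal to $0$ and a coordinate equal to $1$. The outer corners $(0,2)$ and $(2,0)$ have degree $2$, and the inner corner $(0,0)$ has degree $3$. Thus $X\simeq\Sph^3\vee\bigvee_{20}\Sph^2$. The characters are $2\chi^{[3,1^3]}$ in degree $2$ and $\chi^{[1^6]}$ in degree $3$. As a check, counting the faces of $X$ gives the Euler characteristic $20-90+120-30=20$.
\end{eg}

\section{Matchings that Realize the Betti Numbers}

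Recall from \cite{Forman} that a matching of faces with faces of one higher dimension is \textbf{acyclic} if there is no closed sequence $F_0,G_0,F_1,G_1,\dots,F_m=F_0$, with $m\geq 1$, in which $F_i$ is matched with $G_i\supset F_i$ and $F_{i+1}\ne F_i$ is a facet of $G_i$. The number of unmatched $d$-faces is then at least the rank of $H_d$. We finish by showing that equality can be achieved in all degrees at once. The matched pairs are of the same kinds as in \cite[\S2.1]{Harper}, but we choose among them separately for each permutation.

\begin{thm}\label{thm:match}
The nonempty faces of $X$ have an acyclic matching in which, for every $d$, the number of unmatched $d$-faces is the rank of $H_d(X)$.
\end{thm}
\begin{proof}
For a face $F$, form a permutation $w_F$ by listing the positions of its $1$'s in increasing order, then those of its $*$'s in decreasing order, and then those of its $0$'s in increasing order.

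Suppose that $G\subseteq F$, so that $G$ is obtained by changing some $*$'s to $1$'s and $0$'s. We pass from $w_F$ to $w_G$ by rearranging the decreasing middle block and then sorting an initial and a final segment. Each step either changes nothing or reduces the number of inversions. Hence $w_G=w_F$ or $\ell(w_G)<\ell(w_F)$.

Fix $w\in S_n$. There is a face with label $(a,b)$ and permutation $w$ if and only if
\[
T(a,b)\subseteq D(w)\subseteq T(a,b)\cup\{s_b,s_{n-a}\},
\]
where $s_0$ and $s_n$ are ignored. There is a vertex with permutation $w$ if and only if $D(w)\subseteq\{s_k\}$. In both cases it is unique. So the fiber of $F\mapsto w_F$ over $e$ is $\{v\}$. If $D(w)=\{s_k\}$, the fiber consists of an edge and one of its vertices, and we match them. Every other nonempty fiber has $D(w)=T\in\Lambda$ with $|T|\ge2$. Its faces correspond to the sets $(T\sm E(T))\cup J$ with $J\subseteq E(T)$, and they are ordered as these sets are. Such a face lies in $X$ exactly when $J\in L_T$.

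In each of these fibers, choose a largest matching of the faces that lie in $X$. If $L_T$ has zero, two or four members, every face is matched. If it has one or three, then $T$ belongs to a corner, as in the proof of Lemma \ref{lem:corner}. One face is then unmatched, and its dimension is the degree of that corner. The vertex $v$ is also unmatched. By Theorem \ref{thm:hyper}, the numbers of unmatched faces are the Betti numbers.

Along a sequence $F_0,G_0,F_1,\dots$, the permutation either stays the same or becomes shorter. A closed sequence therefore lies in a single fiber. It would contain two different matched pairs with the same dimensions, and a Boolean lattice of rank at most two has no such pairs. So the matching is acyclic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCG} A.~Bahri, M.~Bendersky, F.R. Cohen, and S.~Gitler, \emph{The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces}, Adv. Math. \textbf{225} (2010), 1634--1668.

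\bibitem{Bjorner} A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, North-Holland, 1995, pp.~1819--1872.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, 2005.

\bibitem{Casselman} W.~Casselman, \emph{Geometric rationality of Satake compactifications}, Algebraic Groups and Lie Groups, Cambridge University Press, 1997.

\bibitem{Davis87} M.W. Davis, \emph{The homology of a space on which a reflection group acts}, Duke Math. J. \textbf{55} (1987), 97--104.

\bibitem{DavisBook} M.W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem{DDJO} M.W. Davis, J.~Dymara, T.~Januszkiewicz, and B.~Okun, \emph{Cohomology of Coxeter groups with group ring coefficients: II}, Algebr. Geom. Topol. \textbf{6} (2006), 1289--1318.

\bibitem{Forman} R.~Forman, \emph{A user's guide to discrete Morse theory}, S\'em. Lothar. Combin. \textbf{48} (2002), B48c.

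\bibitem{Green09} R.M. Green, \emph{Homology representations arising from the half cube}, Adv. Math. \textbf{222} (2009), 216--239.

\bibitem{Green10} R.M. Green, \emph{Homology representations arising from the half cube, II}, J. Combin. Theory Ser. A \textbf{117} (2010), 1037--1048.

\bibitem{GH} R.M. Green and J.T. Harper, \emph{Morse matchings on polytopes}, Algebr. Geom. Topol. \textbf{12} (2012), 2429--2450.

\bibitem{Harper} J.T. Harper, \emph{Homology representations arising from a hypersimplex}, Ph.D. thesis, University of Colorado, 2011; arXiv:1108.6001.

\bibitem{Harper2} J.T. Harper, \emph{Morse matchings on a hypersimplex}, arXiv:1211.6483.

\bibitem{HMR} P.~Hilton, G.~Mislin, and J.~Roitberg, \emph{Localization of Nilpotent Groups and Spaces}, North-Holland, 1975.

\bibitem{Humphreys} J.E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

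\bibitem{IK} K.~Iriye and D.~Kishimoto, \emph{Fat-wedge filtration and decomposition of polyhedral products}, Kyoto J. Math. \textbf{59} (2019), 1--51.

\bibitem{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial Commutative Algebra}, Springer, 2005.

\bibitem{PT} T.~Panov and V.~Tril, \emph{Permutohedral complex and complements of diagonal subspace arrangements}, arXiv:2504.04183.

\bibitem{Robinson} D.J.S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.

\bibitem{SW} C.~Severs and J.A. White, \emph{On the homology of the real complement of the $k$-parabolic subspace arrangement}, arXiv:1012.3387.

\bibitem{Solomon} L.~Solomon, \emph{A decomposition of the group algebra of a finite Coxeter group}, J. Algebra \textbf{9} (1968), 220--239.

\bibitem{Stallings} J.~Stallings, \emph{Homology and central series of groups}, J. Algebra \textbf{2} (1965), 170--181.

\bibitem{Stanley} R.P. Stanley, \emph{Some aspects of groups acting on finite posets}, J. Combin. Theory Ser. A \textbf{32} (1982), 132--161.

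\end{thebibliography}

\end{document}
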